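# Elastic collision and destruction of spatiotemporal light bullets in a cubic-quintic medium: a crossing-time law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the frontal collision of two stable three-dimensional light bullets in a cubic-quintic medium. At high relative velocity $v$ the controlling parameter is the crossing time $T=2R/v$, where $R$ is the radius of the larger bullet. For small $T$ we prove that the collision is quasi-elastic over an infinite propagation distance. The excitation energy is $O(T^2)$, uniformly in the size of the larger bullet, and the exponent is sharp. For $T$ in any closed bounded interval above an explicit value, and $v$ large, we prove that the smaller bullet is completely and permanently destroyed, while the larger one is almost unaffected. Destruction therefore occurs at arbitrarily high velocities, and the highest destructive velocity grows like the cube root of the larger mass. The results concern the full nonlinear Schrödinger equation and use no trial function, spectral hypothesis or numerical input.

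## I. Introduction

A light bullet is a pulse confined in both transverse directions and in time by the nonlinearity of the medium. A focusing cubic term alone leads to collapse, but a defocusing quintic term arrests it. The resulting three-dimensional (3D) nonlinear Schrödinger (NLS) equation has stable bullets, whose static theory is well developed [1–3].

Their collisions are known mainly from simulations. Adhikari [4] found that two equal bullets merge at low velocity, are destroyed in a narrow intermediate range, and cross quasi-elastically at high velocity. Merger and rebound were studied further in 3D [5] and in 2D [6]. In 2D, a small soliton hitting a flat-top one can also turn into a rarefaction pulse [7].

The closest rigorous work on fast collisions is by Abou Salem, Fröhlich and Sigal [8]. For a class of nonlinearities and solitons of bounded size, they obtain an $L^2$ error $O(v^{-(1-\alpha)/2})$, $0<\alpha<1$, up to times of order $\alpha\log v$. Results for all later times were obtained under spectral assumptions [9], or for separated solitons and nonlinearities flat at zero [10]. In 1D, Perelman [11] proved that a small soliton is split by a large one, with control over a long finite time.

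Here we prove a quantitative version of the quasi-elastic regime of Ref. [4], valid for all later times and for unequal bullets. We then show that no velocity is high enough to make every collision quasi-elastic. Inside a large bullet, cross-phase modulation changes the cubic coefficient felt by a fast small bullet from $+1$ to $-7/2$. After a long enough crossing, the small bullet cannot recover. We know of no earlier proof that a two-soliton collision permanently destroys a stable 3D NLS soliton.

Section II describes the model and the bullets. Section III contains the two theorems and their proofs. Section IV summarizes the results and their limits.

## II. Nonlinear Schrödinger equation: Variational setting

We consider

$$iu_t+\Delta u+f(u)=0,\qquad f(u)=|u|^2u-|u|^4u,\qquad x\in\mathbb R^3, \tag{1}$$

and call the propagation distance $t$ "time". The equation $i\phi_z+\frac12\Delta_{\bf r}\phi+p|\phi|^2\phi-q|\phi|^4\phi=0$ of Ref. [4] reduces to (1) under $\phi=\sqrt{p/q}\,u$, $t=p^2z/q$, $x=p\sqrt{2/q}\,{\bf r}$.

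Write $\|\cdot\|_r$ for the $L^r$ norm and $\|\cdot\|=\|\cdot\|_2$. The mass is $\|u\|^2$. The energy and its minimum at fixed mass are

$$E(u)=\int|\nabla u|^2+G(|u|^2),\qquad G(\rho)=-\frac{\rho^2}2+\frac{\rho^3}3,\qquad e(\mu)=\inf_{\|u\|^2=\mu}E(u).$$

We use the following known facts.

**(F1)** Equation (1), with a cubic coefficient of either sign, is globally well posed in $H^1$ and conserves mass and energy [12]. As usual, higher Sobolev regularity and the condition $xu\in L^2$ persist.

**(F2)** The function $e$ is continuous and concave. It vanishes on an interval $[0,m_0]$ and is negative beyond it. For $\mu>m_0$, minimizers exist and minimizing sequences are precompact in $H^1$ up to translations. Up to phase and translation, each minimizer is the positive, radially decreasing solution $P_\omega$ of $-\Delta P+\omega P=f(P)$ for some $\omega\in(0,3/16)$ [1,2]. We call these minimizers *bullets*.

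**(F3)** One has $P_\omega<1$, and $\|P_\omega\|$ is continuous in $\omega$. Fix $\gamma\in(0,\sqrt3/2)$ and let $P_\omega(R_\gamma)=\gamma$. As $\omega\to3/16$, one has $R_\gamma\to\infty$, $\|P_\omega\|^2\sim\pi R_\gamma^3$, and $P_\omega-U_\gamma(|x|-R_\gamma)\to0$ uniformly. Here $U_\gamma$ is a fixed kink decreasing from $\sqrt3/2$ to $0$ [3].

Since $G(\rho)\ge-3\rho/16$, concavity gives

$$0\le e(\mu)-e(\mu')\le\tfrac3{16}(\mu'-\mu)\qquad(\mu\le\mu'). \tag{2}$$

Let $\alpha_0^2+\alpha_1^2=1$ be a smooth partition with bounded gradients, whose members take only the values $0,1$ outside a set $\Gamma$. Then

$$E(w)\ge E(\alpha_0w)+E(\alpha_1w)-C\int_\Gamma|w|^2. \tag{3}$$

This follows from the IMS localization formula and

$$G(\rho)-G(\alpha_0^2\rho)-G(\alpha_1^2\rho)=\alpha_0^2\alpha_1^2(\rho^3-\rho^2)\ge-\rho/16.$$

Fix a bullet $Q=P_\omega$ of mass $m>m_0$, the *projectile*. Let $B=P_\Omega$, the *target*, be any bullet of mass $M\ge m$. Define its radius by $B(R)=B(0)/2$. Uniformly in $B$,

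$$R\ge c,\qquad|\partial^\alpha B(x)|\le C_\alpha e^{-c(|x|-R)_+}. \tag{4}$$

To see this, note that Pohozaev's identity $E(B)+\Omega M=\frac23\|\nabla B\|^2$ and concavity give $\Omega\ge-e(m)/m=:2\gamma^2$. Also $B(0)^2\ge\Omega$. Outside $R_\gamma$ we have $\Delta B\ge\gamma^2B$, so the comparison principle gives exponential decay there.

Moreover $R_\gamma\le R+C$. This follows from (F3) when $\Omega$ is near $3/16$, and from boundedness of the mass otherwise. Interior elliptic estimates bound the derivatives, and the gradient bound gives $R\ge c$. Likewise, $R\to\infty$ forces $\Omega\to3/16$, with $R-R_\gamma$ bounded and $M\sim\pi R^3$.

We work in the rest frame of the projectile. Put $k=v/2$ and

$$\varphi=kx_1-k^2t+\vartheta,\qquad b(t,x)=e^{i\Omega t}B\big(x-(2kt-R)e_1\big).$$

Then $e^{i\varphi}b$ solves (1) and has velocity $v$. The *collision* is the solution $u$ with

$$u=e^{i\omega t}Q+e^{i\varphi}b\qquad\text{at }t=t_0\le-1. \tag{5}$$

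The phase $\vartheta$ and the launch time $t_0$ are arbitrary. The target covers the origin during $0<t<T$, where

$$T=R/k=2R/v.$$

Constants, including those implied by $\lesssim$, may depend on $Q$. They never depend on $B$, $v$, $\vartheta$ or $t_0$.

## III. Analytical results

**Theorem 1 (quasi-elastic collision).** *There are $T_e,C>0$ such that, if $T\le T_e$, then for all $t\ge20$ one can write $u=u_Q+e^{i\varphi}u_B$ with*

$$\big|\|u_Q\|^2-m\big|+\big|\|u_B\|^2-M\big|+|E(u_Q)-e(m)|+|E(u_B)-e(M)|\le CT^2. \tag{6}$$

*Here $u_B=0$ for $x_1\le vt/4$ and $u_Q=0$ for $x_1\ge3vt/4$. Between these planes the $L^6$ norm of $u$ is at most $CT$.*

By (F2), the $H^1$ distance from $u_Q(t)$ to the bullets of mass $m$ tends to zero with $T$, uniformly in $t\ge20$. The same holds for $u_B$ when $M$ is fixed. For the equal bullets of Ref. [4], the bound is $O(v^{-2})$.

**Theorem 2 (destruction).** *Let*

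$$T_d=\frac{\|Q\|\,\|xQ\|}{2\pi^2}.$$

*For any $T_d<T_1<T_2$ and $\varepsilon>0$ there are $v_0,t_1$ with the following property. If $v\ge v_0$ and $T_1\le T\le T_2$, then for all $t\ge t_1$ one can write $u=u_Q+e^{i\varphi}u_B$, with $u_B=0$ for $x_1\le vt/4$, so that*

$$\big|\|u_Q\|^2-m\big|+\big|\|u_B\|^2-M\big|+|E(u_B)-e(M)|\le\varepsilon, \tag{7}$$

$$\|u_Q(t)\|_6\le\varepsilon,\qquad\frac1t\int_t^{2t}\|u_Q(s)\|_6^2\,ds\le\frac Ct. \tag{8}$$

Thus the mass of the projectile passes through the target and spreads out, and no bullet ever forms from it again. The errors in (7) are absolute, although $M$ and $|e(M)|$ are of order $v^3$.

We first study an effective equation for the projectile. We then justify it during the crossing, and finally control all later times.

### A. The projectile inside the target

The mean over $\theta$ of $f(a+e^{i\theta}b)$ is

$$\big(|a|^2+2|b|^2-|a|^4-6|a|^2|b|^2-3|b|^4\big)a. \tag{9}$$

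These are the usual cross-phase coefficients [13]. Inserting the plateau intensity $|b|^2=3/4$ for a duration $\tau$ leads to the problem

$$\begin{aligned}
&a=e^{i\omega t}Q&&(t\le0),\\
&ia_t+\Delta a-\big(\tfrac3{16}+\tfrac72|a|^2+|a|^4\big)a=0&&(0<t<\tau),\\
&ia_t+\Delta a+f(a)=0&&(t>\tau),
\end{aligned}\tag{10}$$

with $a$ continuous in time. Set $\rho=|a|^2$ and

$$J(t)=\Big\|\Big(\nabla-\frac{ix}{2t}\Big)a\Big\|^2,\qquad\mathcal P(t)=J+\int\Big(\frac{\kappa\rho^2}2+\frac{\rho^3}3\Big),$$

where $\kappa=7/2$ for $t<\tau$ and $\kappa=-1$ for $t>\tau$.

**Lemma 1.** *If $\tau>T_d$, then $\mathcal P(t)$, $J(t)$ and $\|a(t)\|_6$ tend to zero as $t\to\infty$.*

*Proof.* The pseudoconformal law [14] reads

$$(t^2\mathcal P)'=-t\int\big(\tfrac12\kappa\rho^2+\tfrac43\rho^3\big)\qquad(t\ne\tau),$$

and $t^2\mathcal P\to\|xQ\|^2/4$ as $t\downarrow0$. The right side is negative for $t<\tau$, and $\mathcal P$ jumps down at $\tau$. With $J_*=3\pi^4/m$, the hypothesis gives

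$$\max\{J(\tau),\mathcal P(\tau+)\}\le\frac{\|xQ\|^2}{4\tau^2}<\frac{J_*}3.$$

Apply the sharp Sobolev inequality $\|w\|_6^3\le\frac4{3\sqrt3\pi^2}\|\nabla w\|^3$ to $w=e^{-i|x|^2/4t}a$. It gives

$$\int\rho^2\le\|a\|\,\|a\|_6^3\le\tfrac43J\sqrt{J/J_*}.$$

For $t>\tau$, and as long as $J\le J_*$, it follows that

$$\mathcal P\ge\tfrac13\Big(J+\int\rho^3\Big),$$

$$t\mathcal P'=-2J+\tfrac32\int\rho^2-2\int\rho^3\le-2\Big(1-\sqrt{J/J_*}\Big)\Big(J+\int\rho^3\Big).$$

By continuity, $J\le3\mathcal P(\tau+)<J_*$ for all $t>\tau$. Hence $t\mathcal P'\le-c_\tau\mathcal P$ with $c_\tau>0$, which proves the lemma. ∎

### B. The crossing

We treat two cases together, with an error parameter $\nu$.

- **Case E.** $T$ is small, $a=e^{i\omega t}Q$ for all $t$, and $\nu=T$.
- **Case D.** We have a sequence of collisions with $k\to\infty$ and $T\to\tau\in(0,\infty)$, and $a$ solves (10). Here $\nu\ge1/k$ is a sequence tending to zero, which we may enlarge finitely many times.

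In both cases $1/k\lesssim\nu$ and $R\lesssim k$. Let $d(t,x)=(|x-(2kt-R)e_1|-R)_+$ be the distance to the target. In the next lemma, constants may also depend on $t_1$ and $\tau$.

**Lemma 2.** *Fix $t_1>0$. At time $t_1$ one has $u=u_0+e^{i\varphi}u_1+z$, where*

$$\|u_0-a\|_{H^2}+\|u_1-b\|_{H^2}+\|z\|_\infty+\|\nabla z\|+k\|z\|\lesssim\nu, \tag{11}$$

$$\big|\|u_0\|^2-m\big|\lesssim\nu^2,\qquad k\|u_0\|_{L^2(|x|\ge2k)}+k\|u_1\|_{L^2(d\ge2k)}\lesssim\nu. \tag{12}$$

*In case D, also $\|\min(|x|,k)(u_0-a)\|\to0$.*

*Proof.* As in nonlinear geometric optics, we treat the fast phase as an independent variable. Let $U(t,x,\theta)=\sum_nu_ne^{in\theta}$ solve

$$iU_t+\mathcal LU+f(U)=0,\qquad U(t_0)=a+e^{i\theta}b,$$

where $\mathcal L$ acts on the $n$th harmonic as

$$L_n=\Delta+2ink\,\partial_1-n(n-1)k^2.$$

Then $u(t,x)=U(t,x,\varphi)$. The group $e^{it\mathcal L}$ is unitary on $H^s(\mathbb R^3\times\mathbb T)$, which is an algebra for $s>2$.

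*Step 1: averaging.* The error $W=U-a-e^{i\theta}b$ satisfies

$$iW_t+\mathcal LW=-r-\big[f(a+e^{i\theta}b+W)-f(a+e^{i\theta}b)\big],$$

$$r=f(a+e^{i\theta}b)-f(e^{i\theta}b)+ia_t+\Delta a.$$

By (4), multiplication by $b$ is uniformly bounded on $H^6$. The bracket is therefore $O(\|W\|_{H^6})$ while $\|W\|_{H^6}\le1$.

For $t<0$, every monomial of $r$ contains a factor from each bullet, so $\|r\|_{H^6}\lesssim e^{-ck|t|}$. For large $k$ this decay beats the Gronwall rate, as in Ref. [15]. Thus $\|W(-1)\|_{H^6}\lesssim e^{-ck}$ for every $t_0$. From now on we work on $[-1,t_1]$.

In case E, $\|r\|_{H^6}\lesssim e^{-ck\,\mathrm{dist}(t,[0,T])}$, and its time integral is $O(T)$.

In case D, (F3) and (4) show that for $t\ne0,\tau$,

$$b(t,\cdot)\to\tfrac{\sqrt3}2e^{3it/16}\mathbf 1_{(0,\tau)}(t)$$

locally uniformly with all derivatives. Every monomial of $r$ contains $a$ or $\bar a$. By dominated convergence, $r$ converges in $L^1_tH^6$ to a finite sum $\sum_n r_n^\infty e^{in\theta}$. By (9) and (10), $r_0^\infty=0$.

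For $n\ne0$, the symbol $\ell_n(\xi)$ of $L_n$ tends to infinity in modulus for almost every $\xi$. Consequently

$$\sup_{t\le t_1}\Big\|\int_{-1}^te^{-isL_n}r_n^\infty(s)\,ds\Big\|_{H^6}\to0.$$

Indeed, for a function constant on a time interval, the multiplier is bounded by $\min(t_1+1,2/|\ell_n|)$, and step functions are dense in $L^1_tH^6$.

In both cases, Gronwall's inequality now gives $\|W\|_{H^6}\lesssim\nu$ on $[-1,t_1]$.

*Step 2: the other harmonics.* Put $Y=u_0+e^{i\theta}u_1$ and $Z=U-Y$. Apart from $n=0,1$, the polynomial $f(Y)$ has harmonics $F_n$ with $n\in\{-2,-1,2,3\}$. Each of their monomials contains both $u_0$ and $u_1$, possibly conjugated. Hence $\|F_n\|_{H^6}\lesssim1$.

The equations show that $\partial_tu_0$ and $(\partial_t+2k\partial_1)u_1-i\Omega b$ are bounded in $H^4$. Therefore

$$\|\partial_tF_n\|_{H^4}\lesssim1+k\nu+k\|a\,\partial_1b\|_{H^4}.$$

As in Step 1, $\int\|a\,\partial_1b\|_{H^4}dt$ is $O(T)$ in case E and tends to zero in case D. So $\int\|\partial_tF_n\|_{H^4}dt\lesssim k\nu$.

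Define the correctors

$$c_n=\frac{F_n}{n(n-1)k^2}+\frac{2in\,\partial_1F_n}{n^2(n-1)^2k^3}.$$

Direct substitution gives $\|L_nc_n+F_n\|_{H^3}\lesssim k^{-2}$. Thus $Z'=Z-\sum c_ne^{in\theta}$ obeys

$$\|(i\partial_t+\mathcal L)Z'\|_{H^3}\lesssim\|Z'\|_{H^3}+k^{-2}+k^{-2}\sum_n\|\partial_tF_n\|_{H^4}.$$

Gronwall's inequality yields $\|Z\|_{H^3}\lesssim\nu/k$. For $z=Z(t,x,\varphi)$ we have $\|z\|_\infty\lesssim\|Z\|_{H^3}$ and

$$\|\nabla z\|+k\|z\|\lesssim k\sum_{n\ne0,1}|n|\,\|u_n\|_{H^1}\lesssim k\|Z\|_{H^3}.$$

This proves (11).

*Step 3: localization.* For $n=0,1$, the $n$th harmonic of $f(Y)$ is a real multiple of $u_n$, by (9) and symmetry. So $u_n$ solves a Schrödinger equation with a real potential and a source of size $O(\nu/k)$ in $L^2$. This proves the mass estimate in (12).

For a Lipschitz weight with $0\le\zeta\le k$, $|\nabla\zeta|\le1$ and $(\partial_t+2nk\partial_1)\zeta=0$, the same equation gives

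$$\frac d{dt}\|\zeta u_n\|\le2\|\nabla u_n\|_{L^2(\zeta>0)}+C\nu.$$

For $n=1$ take $\zeta=\min((d-k)_+,k)$. Then (4) and Step 1 give the bound on $u_1$ in (12).

For $n=0$ take $\zeta=\min((|x|-\ell)_+,k)$. Then

$$\|\zeta u_0(t_1)\|\lesssim\nu+\|xQ\|_{L^2(|x|>\ell)}+\sup_{-1\le t\le t_1}\|\nabla a\|_{L^2(|x|>\ell)}.$$

The choice $\ell=k$ completes (12). For the last assertion, use $\min(|x|,k)\le\ell+\zeta$ and $xa(t_1)\in L^2$. Let first $k\to\infty$ and then $\ell\to\infty$. ∎

### C. After the crossing

We need a stability estimate that is uniform in the target's size and tolerates a dispersing wave of order-one mass. We combine localized conservation laws, as in Ref. [10], with a convex function of $x/t$, as in Graf's propagation estimates [16].

Put $\eta=x/(kt)$. In case E let $h=0$. In case D let $h(\eta)$ be smooth and radial, equal to $|\eta|^2/4$ for $|\eta|\le1/100$. We require its radial second derivative to lie in $[0,1/2]$ and to vanish for $|\eta|\ge1/50$. Then $h$ is convex and $|\nabla h|\le1/100$. The function

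$$w_h=\eta\cdot\nabla h-h-|\nabla h|^2$$

is bounded and vanishes near $0$. It is nonnegative, because its radial derivative is $(|\eta|-2h')h''\ge0$.

We measure position by

$$\sigma(\eta)=\eta_1-1-h(\eta).$$

This function is concave, $0.99\le|\nabla\sigma|\le1.01$, and $\eta\cdot\nabla\sigma-\sigma$ is bounded. The projectile lies near $\sigma(0)=-1$, and the target near $\sigma(2e_1)\ge0.98$.

Choose a smooth convex $\Phi$ with $\Phi(s)=s_+$ for $|s|\ge1/8$ and $0<\Phi'<1$ in between. For $\lambda=\pm1$ set

$$s=\sigma-\lambda k^{-2},\qquad\beta=\Phi'(s),\qquad g=h+\Phi(s),\qquad S=k^2t\,g(\eta).$$

The Hessian $g''=(1-\beta)h''+\Phi''\,\nabla\sigma\otimes\nabla\sigma$ is nonnegative. Differentiation gives

$$A:=\nabla_xS=ke_1-k(1-\beta)\nabla\sigma,$$

$$V:=-S_t-|A|^2=\lambda\beta+k^2\big[(1-\beta)w_h+\beta(1-\beta)|\nabla\sigma|^2-(\Phi-\beta s)\big].$$

Comparing the tangent to $\Phi$ at $s$ with $\Phi(\pm1/8)$ shows that $\Phi-\beta s\le\frac18\min(\beta,1-\beta)$. Hence

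$$V\ge\lambda\beta+\tfrac12k^2\beta(1-\beta). \tag{13}$$

Now write $\rho=|u|^2$ and $j=\operatorname{Im}(\bar u\nabla u)$, and define

$$H_\lambda(t)=\int|(\nabla-iA)u|^2+V\rho+G(\rho)=E(u)-\int(2\nabla S\cdot j+S_t\rho).$$

With repeated indices summed, the local conservation laws are

$$\rho_t=-2\nabla\cdot j,\qquad\partial_tj_l=-2\partial_i\operatorname{Re}(\partial_iu\,\partial_l\bar u)+\partial_l\big(\tfrac12\Delta\rho+\tfrac12\rho^2-\tfrac23\rho^3\big).$$

With $D=\nabla-ix/(2t)$, they give

$$H_\lambda'=-\frac4t\int g_{il}\operatorname{Re}\big(D_iu\,\overline{D_lu}\big)+\frac1t\int\Delta g\,\big(\rho^2-\tfrac43\rho^3\big)+\frac1{k^2t^3}\int\Delta^2g\,\rho. \tag{14}$$

Here derivatives of $g$ are taken in $\eta$. Those of orders two to four are uniformly bounded.

Fix a nonnegative partition $\alpha_0(\sigma)^2+\alpha_1(\sigma)^2=1$, with $\alpha_0=1$ for $\sigma\le-1/10$ and $\alpha_0=0$ for $\sigma\ge1/10$. Put $\Lambda=\{|\sigma|\le1/10\}$ and

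$$u_B=e^{-i\varphi}\alpha_1u,\qquad u_Q=(1-\alpha_1)u. \tag{15}$$

These have the supports stated in the theorems. Define the excess

$$X(t)=\max_{\lambda=\pm1}(H_\lambda-\lambda M)-e(M)-e_*,$$

where $e_*=e(m)$ in case E and $e_*=0$ in case D. Let $\mathcal D=\{|\sigma|\le1/2\}$ in case E and $\mathcal D=\{\sigma\le1/2\}$ in case D.

Finally, fix $c_0>0$ such that $E(w)\ge\frac12\|\nabla w\|^2$ whenever $\|w\|_3\le c_0$. This is possible because $\|w\|_4^4\le\|w\|_3^2\|w\|_6^2$.

**Lemma 3.** *Let $\delta$ be small, $k$ large and $t_1\ge1$. Suppose that at time $t_1$*

$$\big|\|u\|^2-m-M\big|\le\delta,\qquad X\le\delta,\qquad k^2\int_{|\sigma|\le3/4}\rho\le\delta. \tag{16}$$

*In case D suppose also that $t_1\ge\delta^{-2}$ and $\|\alpha_0u(t_1)\|_3\le c_0/2$. Then for all $t\ge t_1$,*

$$\big|\|u_Q\|^2-m\big|+\big|\|u_B\|^2-M\big|+|E(u_B)-e(M)|+\|u\|_{L^6(\mathcal D)}^2\lesssim\delta.$$

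*Moreover, $|E(u_Q)-e(m)|\lesssim\delta$ in case E, and $\int_t^{2t}\|u_Q\|_6^2\lesssim1$ in case D. All thresholds and constants depend only on $m$.*

*Proof.* Work on a maximal interval starting at $t_1$ on which $X\le2\delta$ and, in case D, $\|\alpha_0u\|_3\le c_0$. We improve both bounds.

*Step 1: energy balance.* Put $m'=\|\alpha_0u\|^2$, $M'=\|\alpha_1u\|^2$ and $E_i=E(\alpha_i|u|)$. Recall that

$$|(\nabla-iA)u|^2=\big|\nabla|u|\big|^2+|j-A\rho|^2/\rho,$$

where the quotient is zero if $\rho=0$. We have $\beta(1-\beta)\ge c$ on $\Lambda$, and $|\beta-\alpha_1^2|\lesssim\beta(1-\beta)$ everywhere. For large $k$, (3) and (13) therefore give

$$H_\lambda\ge E_0+E_1+\lambda M'+K_\lambda,\qquad K_\lambda=\int\frac{|j-A\rho|^2}\rho+\frac{k^2}4\int\beta(1-\beta)\rho.$$

Let $\mathcal E_1=E_1-e(M')$. Let $\mathcal E_0=E_0-e(m')$ in case E and $\mathcal E_0=E_0$ in case D. Both quantities are nonnegative. By (2) and conservation of mass,

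$$\mathcal E_0+\mathcal E_1+K_\lambda+\lambda(M'-M)\le3\delta+\tfrac38|M'-M|.$$

Choosing $\lambda$ with the sign of $M'-M$ bounds $|M'-M|$. Then, for either sign,

$$|M'-M|+|m'-m|+\mathcal E_0+\mathcal E_1+K_\lambda\lesssim\delta. \tag{17}$$

On $\sigma\ge-1/10$ we have $|A-ke_1|^2\lesssim k^2\beta(1-\beta)$. Thus

$$k^2\int_\Lambda\rho+\int_{\sigma\ge-1/10}\frac{|j-ke_1\rho|^2}\rho\lesssim\delta. \tag{18}$$

*Step 2: the gap stays nearly empty.* Let $\Psi=[\min(3/4-\sigma,10\sigma)]_+$ and $\psi=kt\,\Psi(\eta)$. Then $|\nabla_x\psi|\lesssim1$ and

$$(\partial_t+2k\partial_1)\psi=k\big[\Psi+(2e_1-\eta)\cdot\nabla\Psi\big].$$

Where $\Psi=3/4-\sigma$, concavity bounds the right side by $k(3/4-\sigma(2e_1))<0$. The rest of the support lies in $\Lambda$, where the right side is $O(k)$.

For $y=\int\psi^2\rho$, the continuity equation and (18) give

$$\begin{aligned}
y'&=2\int\psi(\psi_t+2k\partial_1\psi)\rho+4\int\psi\nabla\psi\cdot(j-ke_1\rho)\\
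&\le C\delta t+C\sqrt{\delta y}\le C'\delta t+y/t.
\end{aligned}$$

By (16), $y(t_1)\lesssim\delta t_1^2$. Hence $y\lesssim\delta t^2$, and

$$k^2\int_{-1/10\le\sigma\le2/3}\rho\lesssim\delta. \tag{19}$$

In case E we have $A=k\beta e_1$, so (17) also gives $\int_{\sigma\le1/10}|j|^2/\rho\lesssim\delta$. Repeat the argument with $-\sigma$ in place of $\sigma$ and velocity $0$ in place of $2ke_1$. This extends (19) to $|\sigma|\le2/3$.

*Step 3: the amplitude is small on $\mathcal D$.* Take another partition $\gamma_0^2+\gamma_1^2=1$, with $\gamma_0=1$ for $\sigma\le1/2$ and $\gamma_0=0$ for $\sigma\ge2/3$. Apply (3) to $\alpha_1|u|$. The piece $\gamma_1\alpha_1|u|$ has energy at least $e(M')$, by (2). The other piece has mass $O(\delta)$, by (19). Since $G(\rho)\ge-3\rho/16$,

$$\|\nabla(\gamma_0\alpha_1|u|)\|^2\le\mathcal E_1+C\delta\lesssim\delta.$$

In case E the mirror argument applies to $\alpha_0|u|$. In case D we have directly $\|\nabla(\alpha_0|u|)\|^2\le2\mathcal E_0$. Sobolev's inequality gives

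$$\big\|\nabla|u|\big\|_{L^2(\mathcal D)}^2+\|u\|_{L^6(\mathcal D)}^2\lesssim\delta. \tag{20}$$

Set $N=\delta/k^2$ in case E and $N=1$ in case D. From (17)–(20) and $|A|\lesssim k$,

$$\|u\|_{L^2(\mathcal D)}^2+k^{-2}\|\nabla u\|_{L^2(\mathcal D)}^2\lesssim N,\qquad\|\nabla u\|_{L^2(\Lambda)}^2\lesssim\delta. \tag{21}$$

Interpolation gives $\|u\|_{L^3(\mathcal D)}\lesssim\delta^{1/4}$. This improves the assumed $L^3$ bound in case D.

*Step 4: the excess barely grows.* Choose a smooth $\chi(\sigma)$ supported in $\mathcal D$. Let it equal $1$ on $|\sigma|\le1/4$ in case E, and on $\sigma\le1/4$ in case D. In particular $\chi=1$ on the support of $g''$. Then

$$(i\partial_t+\Delta)(\chi u)=(\rho^2-\rho)\chi u+O\big(t^{-1}(|u|+k^{-1}|\nabla u|)\mathbf 1_{\mathcal D}\big).$$

We use the endpoint Strichartz estimate [17]. If $(i\partial_t+\Delta)w=F+F'$ on an interval starting at $t'$, then

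$$\|w\|_{L^2_tL^6_x}\lesssim\|w(t')\|+\|F\|_{L^2_tL^{6/5}_x}+\|F'\|_{L^1_tL^2_x}.$$

The potential $(\rho^2-\rho)\mathbf 1_{\mathcal D}$ is $O(\delta^{1/2})$ in $L^{3/2}$, so its contribution can be absorbed. If $I$ is the part of $[t',2t']$ in our interval, (21) gives

$$\int_I\|\chi u\|_6^2\,dt\lesssim N,\qquad\int_I\!\int\chi^2\rho^2\le\int_I\|\chi u\|_6^2\|u\|_{L^3(\mathcal D)}^2\,dt\lesssim N. \tag{22}$$

Drop the negative terms in (14) and sum over dyadic intervals. The result is

$$X(t)\le\delta+CN/t_1\le3\delta/2.$$

The maximal interval is therefore $[t_1,\infty)$.

It remains to read off the conclusions. By (17) and (18),

$$E(u_B)=E_1+\int\alpha_1^2\frac{|j-ke_1\rho|^2}\rho=e(M)+O(\delta).$$

In case E, similarly, $E(\alpha_0u)=e(m)+O(\delta)$. The functions $u_Q$ and $\alpha_0u$ agree outside $\Lambda$. By (18), (20) and (21), their masses and energies differ by $O(\delta)$. The last claim follows from (22). ∎

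### D. Proofs of the theorems

Take $t_1\ge10(T+1)$. At this time, $\sigma\ge-3/4$ implies $|x|\ge2k$, and $\sigma\le3/4$ implies $d\ge2k$. Lemma 2 therefore gives

$$\int_{|\sigma|\le3/4}\big(|\nabla u|^2+k^2\rho\big)\lesssim\nu^2, \tag{23}$$

$$\|\alpha_0u-a\|_{H^1}+\|u_B-b\|_{H^1}+k\|\alpha_0u-u_0\|\lesssim\nu. \tag{24}$$

In particular $\|\alpha_0u\|^2=m+O(\nu^2)$. The conserved total mass is $m+M+O(e^{-ck})$, so $\|u_B\|^2=M+O(\nu^2)$.

The function $b$ is a critical point of $E+\Omega\|\cdot\|^2$. Since $|b|\le1$, the Taylor remainder for a small increment $w$ is $O(\|w\|_{H^1}^2)$, uniformly in $M$. Hence $E(u_B)=e(M)+O(\nu^2)$.

For $\sigma\ge3/4$ we have $(A,V)=(ke_1,\lambda)$. For $\sigma\le-3/4$ we have $(A,V)=(k\nabla h,k^2w_h)$. In between, $u$ is bounded and (23) applies. It follows that

$$X(t_1)=H^0-e_*+O(\nu^2),$$

$$H^0=\int|(\nabla-ik\nabla h)(\alpha_0u)|^2+k^2w_h|\alpha_0u|^2+G(|\alpha_0u|^2).$$

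*Proof of Theorem 1.* Use case E with $T\le1$ and $t_1=20$. Here $H^0=E(\alpha_0u)$. The same Taylor argument at $a=e^{i\omega t}Q$ gives $H^0=e(m)+O(T^2)$. So (16) holds with $\delta=CT^2$, and $k\ge c/T$ is large. Lemma 3 proves the theorem. ∎

*Proof of Theorem 2.* Suppose the theorem fails. Then there is a sequence of collisions with $v_n\ge n$ and $T_n\in[T_1,T_2]$ for which the conclusion fails at some time $t\ge n$. Pass to a subsequence with $T_n\to\tau>T_d$, which puts us in case D.

Fix $\delta$ small in terms of $\varepsilon$ and $m$. By Lemma 1, choose $t_1\ge\max(\delta^{-2},10(T_2+1))$ such that $\mathcal P(t_1)\le\delta/2$ and $\|a(t_1)\|_3\le c_0/4$.

At this time, $k|\nabla h|+k\sqrt{w_h}\lesssim\min(|x|,k)$. On $|x|\le kt_1/100$ we have $k\nabla h=x/(2t_1)$ and $w_h=0$. By (24) and the last assertion of Lemma 2, $H^0\to\mathcal P(t_1)$.

All hypotheses of Lemma 3 thus hold for large $n$. It gives (7) and (8) for all $t\ge t_1$, a contradiction. ∎

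### E. Sharpness

The exponent in (6) cannot be improved for the decomposition (15). Take a sequence with $v\to\infty$ and $T\to\tau\in(0,T_e)$. Lemma 2 shows that $u_Q(20)\to a(20)$ in $H^1$, where $a$ solves (10). Also $E(a(20))=E(a(\tau))$. Taylor expansion in time gives

$$a(\tau)=e^{i(\omega-3/16)\tau}\big(Q-\tfrac92i\tau Q^3+O_{H^1}(\tau^2)\big).$$

For real $F$, the quadratic term of $E+\omega\|\cdot\|^2$ at $Q$ in the direction $iFQ$ is $\int Q^2|\nabla F|^2$. Since $\|a\|^2=m$,

$$E(a(\tau))-e(m)=81\,\tau^2\int Q^4|\nabla Q|^2+O(\tau^3).$$

The velocity condition in Theorem 1 is also sharp up to a constant. Call a velocity *destructive* if, for some $\vartheta$ and $t_0$,

$$\liminf_{t\to\infty}\|u\|_{L^6(x_1\le vt/4)}=0.$$

Theorem 1 excludes this for $T\le T_e$, after decreasing $T_e$ if needed. Indeed, $E(u_Q)\le e(m)/2<0$ and bounded mass force $\|u_Q\|_6\ge c$.

Combining this with Theorem 2, the supremum $v_d$ of the destructive velocities satisfies

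$$\Big(\frac{4\pi^2}{\|Q\|\,\|xQ\|}-o(1)\Big)R\le v_d\le\frac{2R}{T_e},\qquad R\sim(M/\pi)^{1/3},\quad M\to\infty.$$

## IV. Summary

A short crossing leaves both bullets intact for all later times, with excitation energy of sharp order $(R/v)^2$. This proves and quantifies the quasi-elastic regime observed in Ref. [4]. A crossing longer than $\|Q\|\|xQ\|/(2\pi^2)$ destroys the smaller bullet permanently once the velocity is large enough. For large targets, the destructive range reaches velocities of order $M^{1/3}$. It also contains intervals whose endpoints have arbitrarily large ratio, since $T_2/T_1$ is arbitrary.

The theorems do not decide the range $T_e<T\le T_d$, and the velocity $v_0$ in Theorem 2 depends on $T_2$. They do not cover the slow merger or the mutual destruction of equal bullets seen in Ref. [4].

## References

[1] R. Killip, T. Oh, O. Pocovnicu, and M. Vişan, Arch. Ration. Mech. Anal. **225**, 469 (2017).

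[2] R. Carles and C. Sparber, Rev. Math. Phys. **33**, 2150004 (2021); arXiv:2002.05431.

[3] M. Lewin and S. Rota Nodari, Calc. Var. PDE **59**, 197 (2020); arXiv:2006.02809.

[4] S. K. Adhikari, Phys. Rev. E **94**, 032217 (2016); arXiv:1701.03763.

[5] G. Burlak and B. A. Malomed, Chaos **28**, 063121 (2018).

[6] M. O. D. Alotaibi, Y. O. A. Abughnheim, L. Al Sakkaf, and U. Al Khawaja, arXiv:2602.07762.

[7] A. Paredes, D. Feijoo, and H. Michinel, Phys. Rev. Lett. **112**, 173901 (2014).

[8] W. K. Abou Salem, J. Fröhlich, and I. M. Sigal, Commun. Math. Phys. **291**, 151 (2009).

[9] G. Perelman, Commun. PDE **29**, 1051 (2004); I. Rodnianski, W. Schlag, and A. Soffer, *Asymptotic stability of N-soliton states of NLS*, preprint.

[10] Y. Martel, F. Merle, and T.-P. Tsai, Duke Math. J. **133**, 405 (2006).

[11] G. Perelman, Ann. Inst. H. Poincaré C **28**, 357 (2011).

[12] X. Zhang, J. Differential Equations **230**, 422 (2006); T. Tao, M. Vişan, and X. Zhang, Commun. PDE **32**, 1281 (2007).

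[13] A. Maimistov, B. Malomed, and A. Desyatnikov, Phys. Lett. A **254**, 179 (1999).

[14] J. Ginibre and G. Velo, J. Funct. Anal. **32**, 33 (1979).

[15] R. Côte and S. Le Coz, J. Math. Pures Appl. **96**, 135 (2011).

[16] G. M. Graf, Commun. Math. Phys. **132**, 73 (1990).

[17] M. Keel and T. Tao, Amer. J. Math. **120**, 955 (1998).
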